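\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
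\title[The least singular value for the sum of random matrices]{A short proof of universality of the least singular value for the sum of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

The least singular value $\lambda_1$ of a square matrix is its distance to the set of singular matrices. Bounds on $\lambda_1$ for random matrices are a basic tool in numerical analysis and in the study of non-Hermitian spectra \cite{RV08,RV14}. In the Gaussian case its law is known exactly: Edelman \cite{E88} showed that $N^2\lambda_1^2$ is a standard exponential variable when the $N\times N$ entries are independent complex Gaussians of variance $1/N$. Tao and Vu \cite{TV10} proved that this law is universal for matrices with independent entries, and dynamical proofs were later given in \cite{CL19,W22}.

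Che and Lopatto \cite{CL21} obtained the same limit, with a polynomial rate, for
\begin{equation}\label{e:model}
M=U_1^*XV_1+U_2^*YV_2,
\end{equation}
where $X,Y$ are deterministic and $U_1,V_1,U_2,V_2$ are independent Haar unitaries. Following the work of Che and Landon \cite{CLa19} on the Hermitian model, they run a Brownian motion on the unitary group and compare the resulting singular value process with Dyson Brownian motion. They then apply the relaxation theorem of \cite{CL19} and Edelman's formula. The comparison needs a weak local law throughout the spectrum and the optimal local law of Bao, Erd\H{o}s and Schnelli \cite{BES19}. We know of no other proof.

In this work we prove their theorem by integration by parts on the unitary group. We use no dynamics and no Gaussian comparison, and we import no local law. The only substantial result we quote is the subordination description of the free convolution, which is needed to read the hypotheses. The argument requires fewer assumptions than \cite{CL21}, and it gives convergence in total variation with an explicit exponent. We treat the unitary model of the main theorem of \cite{CL21}, and not the orthogonal variant in its appendix.

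The starting point is a classical observation. In the Gaussian ensemble, translating all squared singular values by the same amount multiplies their density by a constant, and this forces $\lambda_1^2$ to be exponential. The model \eqref{e:model} has no usable density. However, there is a vector field on the unitary group that moves $\lambda_1^2$ at nearly unit speed and whose divergence is a product of two traces. Integrating by parts along it produces Stein's equation for the exponential law, up to errors that are easy to estimate.

Several of the ingredients have precedents. Stein's method for exponential approximation is developed in \cite{CFR11}, and it is applied to traces of Haar unitaries in \cite{FR12}. Bourgade and Huang \cite{BH26} recently proved universality in the bulk and at the soft edge by showing that loop equations characterize the limiting point processes. Our approach is in the same spirit, but it needs only one scalar equation. The invariance identity behind our local law goes back to Pastur and Vasilchuk \cite{PV00}; see also \cite{K15}. We combine it with recursive moment estimates, in the manner of \cite{LS18,BES17,BMP22}. The resulting law is a weak, averaged form of the one in \cite{BES19}. Finally, our bound on eigenvector overlaps controls the second derivative of a convex free energy by averaging, a device familiar from spin glasses \cite{GG98}.

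\section{Overview and main result}

\subsection{Overview}
Section \ref{s:ibp} derives an exact identity for the least singular value, Proposition \ref{p:stein}. It contains two traces and two eigenvector terms. Section \ref{s:local} proves a local law on the imaginary axis, which computes regularized versions of the traces. Section \ref{s:ev} gives two eigenvector estimates, which remove the regularization and control the remaining terms. Section \ref{s:end} combines these results.

\subsection{Model}
Let $X=\diag(x_1,\dots,x_N)$ and $Y=\diag(y_1,\dots,y_N)$ have entries in $[0,C_0]$ and empirical measures $\mu_X$, $\mu_Y$. For a probability measure $\mu$ on $[0,C_0]$ and $a>0$, set
\[
g_\mu(a)=\int\frac{a}{x^2+a^2}\,\mu(dx).
\]
Thus $ig_\mu(a)$ is the Stieltjes transform of the symmetrization $\mu^{\mathrm{sym}}$ at $ia$. We write $g_X$ for $g_{\mu_X}$, $g_1$ for $g_{\mu_1}$, and so on. Throughout the paper,
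\[
\delta=N^{-1/32}.
\]
We make four assumptions.
\begin{enumerate}
\item[(A1)] $\mu_X\to\mu_1$ and $\mu_Y\to\mu_2$ weakly, where $\mu_1$ is not concentrated at $0$ and $\mu_2$ is not a point mass.
\item[(A2)] There is $\kappa>0$ such that $|g_X(a)-g_1(a)|+|g_Y(a)-g_2(a)|=O(N^{-\kappa})$ for each fixed $a>0$.
\item[(A3)] $g_Y(\delta)=O(1)$.
\item[(A4)] Near $0$, the measure $\mu_1^{\mathrm{sym}}\boxplus\mu_2^{\mathrm{sym}}$ has a continuous density $\rho$, and $\rho(0)=1/\pi$.
\end{enumerate}

These follow from assumptions (1)--(7) of \cite[Section 2.2]{CL21}. Their (2), (3) and (6) give (A1). Their (4) gives (A2) for $X$ with an exponent $\mathfrak c_X$. Their (5) places the $y_j$ within $N^{-1/2}$ of the quantiles of $\mu_2$, so (A2) holds with $\kappa=\min(\mathfrak c_X,1/2)$. Their (1) contains (A3). Their (7) is (A4), where the value $\rho(0)$ refers to the continuous version of the density. This version exists in their setting by \cite[Corollary 8]{B14}, since $\mu_2$ has no atoms and $\mu_1^{\mathrm{sym}}$ is not a point mass.

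\subsection{Main result}
The proof of the following theorem is completed in Section \ref{s:end}.

\begin{thm}\label{t:main}
Assume \textup{(A1)--(A4)}, and let $\lambda_1$ be the least singular value of \eqref{e:model}. There is a deterministic $\gamma=1+O(N^{-\kappa})$ such that, uniformly over Borel sets $\mathcal B\subset[0,\infty)$,
\begin{equation}\label{e:tv}
\P(N^2\lambda_1^2\in\mathcal B)=\int_{\mathcal B}\gamma^2e^{-\gamma^2x}\,dx+O(N^{-1/33}).
\end{equation}
In particular, uniformly in $r\ge0$,
\begin{equation}\label{e:main}
\P(N\lambda_1\le r)=1-e^{-r^2}+O(N^{-1/33}+N^{-\kappa}).
\end{equation}
\end{thm}

\begin{remark}
Equation \eqref{e:main} is the main theorem of \cite{CL21}. The exponent in \eqref{e:tv} is absolute, while the one in \eqref{e:main} must depend on the assumed speed of convergence of $\mu_X$. To see this, take a model with $X=Y$ satisfying the assumptions of \cite{CL21}, and multiply $X$ by $1+N^{-s}$, where $0<s<1/33$. The assumptions persist. As a function of scale factors applied to $X$ and $Y$, the number $\gamma$ defined in Lemma \ref{l:det} is smooth, symmetric and homogeneous of degree $-1$. Hence $\gamma=1-\frac12N^{-s}+O(N^{-2s})$, and the error in \eqref{e:main} has order $N^{-s}$.
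\end{remark}

\subsection{Notation}
We always take $N$ large, and $C,c>0$ denote constants independent of $N$. We write $\av{B}=N^{-1}\Tr B$, also when $B$ has size $2N$. The operator and Hilbert--Schmidt norms are $\|B\|$ and $\hs B$.

An event holds with \emph{overwhelming probability} if its complement has probability $O(N^{-p})$ for every $p$. We write $\zeta\prec\theta$, or $\zeta=O_\prec(\theta)$, if for every $\eps>0$ we have $|\zeta|\le N^\eps\theta$ with overwhelming probability. We use the same notation for deterministic $\zeta$. Whenever we take the expectation of such an estimate, the variables are bounded by a power of $N$, so the exceptional event is negligible.

\section{Integration by parts}\label{s:ibp}

\subsection{Derivatives on the unitary group}
Multiplying \eqref{e:model} by $U_2$ on the left and by $V_2^*$ on the right, we may assume that
\[
M=A+Y,\qquad A=UXV^*,
\]
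with $U,V$ independent Haar unitaries. Write the singular value decomposition as $M=\sum_j\lambda_ju_jv_j^*$ with $\lambda_1\le\dots\le\lambda_N$, and put $\xi=N^2\lambda_1^2$. Let
\[
\cX=\begin{bmatrix}0&X\\X&0\end{bmatrix},\quad
\cY=\begin{bmatrix}0&Y\\Y&0\end{bmatrix},\quad
W=\begin{bmatrix}U&0\\0&V\end{bmatrix},\quad
\cA=W\cX W^*,\quad
H=\cA+\cY=\begin{bmatrix}0&M\\M^*&0\end{bmatrix}.
\]
We regard all random variables as functions of $W$.

For a block diagonal anti-Hermitian matrix $K$, let $\partial_K\phi(W)=\frac{d}{ds}\phi(e^{sK}W)|_{s=0}$. Extend this complex-linearly in $K$ to all block diagonal matrices. Then $\partial_K$ obeys the Leibniz rule, and
\[
\partial_KH=[K,\cA].
\]
A Lipschitz function $\phi$ is differentiable almost everywhere, and $\E\,\partial_K\phi=0$ by invariance of the Haar measure.

Let $\cJ$ be the set of positions $(i,j)$ in the two diagonal blocks, and write $\partial_{ij}=\partial_{E_{ij}}$ for the matrix units $E_{ij}$. If $K$ is a matrix depending on $W$, set
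\[
\partial_K=\sum_{(i,j)\in\cJ}K_{ij}\partial_{ij},\qquad \dv K=\sum_{(i,j)\in\cJ}\partial_{ij}K_{ij}.
\]
Whenever $\phi K$ is Lipschitz we have $\E\dv(\phi K)=0$, that is,
\begin{equation}\label{e:ibp}
\E[\phi\dv K]=-\E[\partial_K\phi].
\end{equation}
Finally, let $|\nabla\phi|$ be the supremum of $|\partial_K\phi|$ over block diagonal anti-Hermitian $K$ with $\hs K=1$. Then $|\nabla\bar\phi|=|\nabla\phi|$, and $|\partial_K\phi|\le2\hs K|\nabla\phi|$ for every $K$.

\subsection{An identity for the least singular value}
We first check that $M$ is almost surely invertible. At most $N\delta g_Y(\delta)=o(N)$ of the $y_j$ vanish, by (A3), and at least $cN$ of the $x_j$ do not, by (A1). So $\det M\ne0$ when $U=V$ is a suitable permutation matrix. Since $\det M$ is real analytic on the connected group $U(N)\times U(N)$, it is nonzero almost everywhere.

\begin{prop}\label{p:stein}
Let $D$ be a deterministic $N\times N$ matrix, and let $f\in C^1[0,\infty)$ have $f(0)=0$ and bounded derivative. Then
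\begin{equation}\label{e:stein}
\E\Big[f'(\xi)\big(v_1^*YDv_1-\lambda_1u_1^*DM^{-1}Yv_1\big)\Big]=\E\Big[f(\xi)\av{DM^{-1}}\av{AM^{-1}}\Big].
\end{equation}
\end{prop}

\begin{proof}
Let $K=DM^{-1}$, placed in the upper left block. Suppose first that $f$ vanishes near $0$, so that $f(\xi)K$ is Lipschitz. For $i,j\le N$ we have $\partial_{ij}M=E_{ij}A$ and $\partial_{ij}M^*=-A^*E_{ij}$. Hence
\[
\dv K=-\sum_{i,j\le N}(DM^{-1}E_{ij}AM^{-1})_{ij}=-N^2\av{DM^{-1}}\av{AM^{-1}}.
\]
Consider a point where the Lipschitz function $\lambda_1^2$ is differentiable, and freeze the vector $v_1$ at that point. The function $v_1^*M^*Mv_1-\lambda_1^2$ is nonnegative and vanishes there, so its derivative is zero. Therefore
\[
\partial_K\lambda_1^2=v_1^*(M^*KA-A^*KM)v_1=\lambda_1\big(u_1^*KAv_1-v_1^*A^*Ku_1\big).
\]
Substitute $Av_1=\lambda_1u_1-Yv_1$ and use $\lambda_1Ku_1=Dv_1$. This gives
\[
\partial_K\lambda_1^2=v_1^*YDv_1-\lambda_1u_1^*DM^{-1}Yv_1,
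\]
and \eqref{e:stein} is \eqref{e:ibp} with $\phi=f(\xi)$.

For general $f$, apply this to $f_n(x)=f(x)\chi(nx)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The derivatives $f_n'$ are uniformly bounded, and $|f_n(\xi)|\,\|M^{-1}\|^2\le CN^2$. Since $\xi>0$ almost surely, dominated convergence finishes the proof.
\end{proof}

We will take $D$ to be a regularization of $Y^{-1}$, so that $v_1^*YDv_1$ is close to $1$. The rest of the paper shows that \eqref{e:stein} then reduces to $\E f'(\xi)\approx\gamma^2\,\E f(\xi)$.

\section{Local law}\label{s:local}

\subsection{Deterministic estimates}
We recall the subordination theorem \cite[Theorem 4.1]{BB07}. Let $\nu_1,\nu_2$ be probability measures on $\R$ with Stieltjes transforms $m_1,m_2$. There is a unique pair of analytic self-maps $\omega_1,\omega_2$ of the upper half plane with $\omega_j(i\eta)/(i\eta)\to1$ as $\eta\to\infty$ and
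\[
m_1(\omega_1(z))=m_2(\omega_2(z))=\frac1{z-\omega_1(z)-\omega_2(z)}.
\]
The common value is the Stieltjes transform of $\nu_1\boxplus\nu_2$.

Take $\nu_j=\mu_j^{\mathrm{sym}}$. By uniqueness, $\omega_j(z)=-\overline{\omega_j(-\bar z)}$. So $\omega_1(i\eta)=ia_*(\eta)$ and $\omega_2(i\eta)=ib_*(\eta)$ for positive continuous functions $a_*,b_*$, and
\begin{equation}\label{e:sub}
g_1(a_*)=g_2(b_*)=\frac1{a_*+b_*-\eta}.
\end{equation}
By (A4), this quantity tends to $\pi\rho(0)=1$ as $\eta\to0$. Every limit point $(a_0,b_0)$ of $(a_*,b_*)$ therefore has $a_0+b_0=1$. Both coordinates are positive, since $b_0=1$ would give $g_2(1)=1$ and force $\mu_2$ to be concentrated at $0$, and likewise for $a_0=1$. Fix one such limit point.

Put $\eta_0=4C_0$. By the above, we can choose a constant $L$ such that $[2/L,L/2]$ contains $[\eta_0/2,2\eta_0]$ and all values of $a_*,b_*$ on $(0,\eta_0]$. Let
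\[
I=[1/L,L],\qquad F_\mu(a)=\frac1{g_\mu(a)}-a.
\]
We call $(a,b)\in I^2$ a \emph{$\theta$-solution at $\eta\ge0$} if
\[
|b-\eta-F_X(a)|+|a-\eta-F_Y(b)|\le\theta.
\]
By \eqref{e:sub} and (A1), $(a_*(\eta),b_*(\eta))$ is an $o(1)$-solution at $\eta$, uniformly on $(0,\eta_0]$. By (A2), $(a_0,b_0)$ is an $O(N^{-\kappa})$-solution at $0$.

\begin{lem}\label{l:det}
Two $\theta$-solutions at the same $\eta$ differ by at most $C\theta$. There is an exact solution $(\alpha,\beta)\in I^2$ at $\eta=0$, and
\begin{equation}\label{e:gamma}
\gamma:=\frac1{\alpha+\beta}=g_X(\alpha)=g_Y(\beta)=1+O(N^{-\kappa}).
\end{equation}
\end{lem}

\begin{proof}
Let $p=a^2/(x^2+a^2)\in(0,1]$, and let a bar denote the average over $x$ with respect to $\mu$. Then $F_\mu(a)=a(1-\bar p)/\bar p$ and $a\,\partial_ap=2p(1-p)$, so
\[
\frac{aF_\mu'(a)}{F_\mu(a)}=1-\frac{2\,\overline{p(1-p)}}{\bar p\,(1-\bar p)}.
\]
By Jensen's inequality this lies in $[-1,1]$ if $\mu$ is not concentrated at $0$, and in $(-1,1)$ if $\mu$ is not a point mass. By (A1) the averages converge uniformly for $a\in I$. Thus $F_X,F_Y\ge c$ on $I$. Moreover, as functions of $\log a$ for $a\in I$, $\log(\eta+F_X)$ is $1$-Lipschitz and $\log(\eta+F_Y)$ is $(1-c)$-Lipschitz. Two $\theta$-solutions $(a,b)$ and $(a',b')$ therefore satisfy
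\[
|\log(b/b')|\le|\log(a/a')|+C\theta,\qquad |\log(a/a')|\le(1-c)|\log(b/b')|+C\theta,
\]
which gives the first claim.

The same derivative bounds show that $F_1(F_2(b))/b$ is strictly decreasing in $b$. It equals $1$ at $b_0$. By the intermediate value theorem, $F_X(F_Y(\beta))=\beta$ for some $\beta=b_0+o(1)$. Put $\alpha=F_Y(\beta)=a_0+o(1)$. Then $(\alpha,\beta)$ is an exact solution, and the first claim gives $(\alpha,\beta)=(a_0,b_0)+O(N^{-\kappa})$.
\end{proof}

\subsection{Invariant identities}
For $\eta>0$ let
\[
P=(MM^*+\eta^2)^{-1},\quad Q=(M^*M+\eta^2)^{-1},\quad R=QM^*,\quad
G=(H-i\eta)^{-1}=\begin{bmatrix}i\eta P&R^*\\R&i\eta Q\end{bmatrix}.
\]
We define the random quantities
\[
g=\eta\av P=\eta\av Q,\qquad a=\eta+\frac{\av{YR}}g,\qquad b=\eta+\frac{\av{AR}}g,\qquad \Lambda=\av{|G|}.
\]
Here $a$ and $b$ are complex. Since $\av{MR}=1-\eta g$,
\begin{equation}\label{e:ab}
a+b=\eta+\frac1g,\qquad gb=1-\av{YR}.
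\end{equation}
Let $\Omega=\diag(b,\bar b)$, with scalar blocks of size $N$. For a deterministic $2N\times2N$ matrix $\cD$, set
\[
S_{\cD}=g\,\big\langle\cD\big(1-G(\cY-i\Omega)\big)\big\rangle.
\]
The next lemma uses only the boundedness of $X$ and $Y$.

\begin{lem}\label{l:moment}
We have $\E S_\cD=0$. Uniformly in $N^{-1}\le\eta\le\eta_0$ and $\|\cD\|\le C$, we have $S_\cD/\Lambda\prec(N\eta)^{-1}$.
\end{lem}

\begin{proof}
From $\partial_{ij}G=-G[E_{ij},\cA]G$ we get
\[
\partial_{ij}(\cD G)_{ij}=(\cD G\cA)_{ii}G_{jj}-(\cD G)_{ii}(\cA G)_{jj}.
\]
Each diagonal block of $G$ has trace $iNg$. The diagonal blocks of $\cA G$ have traces $Ng(b-\eta)$ and $Ng(\bar b-\eta)$. Summing over $\cJ$, and using $G(\cA-i\eta)=1-G\cY$, we find
\[
\dv(\cD G)=iNg\Tr\big[\cD G(\cA-i\eta+i\Omega)\big]=iN^2S_\cD.
\]
In particular $\E S_\cD=0$.

By \eqref{e:ab}, $S_\cD$ is a polynomial of degree two, with bounded coefficients, in finitely many traces $\av{\cD'G}$ with $\cD'$ deterministic and bounded. Put $\ell=\hs G/(N\eta)$. Since $\|G\|\le1/\eta$ and $\hs{[K,\cA]}\le C\hs K$, each of these traces satisfies
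\[
|\av{\cD'G}|\le C\Lambda,\qquad|\nabla\av{\cD'G}|\le C\ell.
\]
We have $\Lambda\ge c$ because $\|H\|+\eta\le C$, and so $|\nabla S_\cD|\le C\Lambda\ell$. We also have $|\nabla\Lambda|\le C\ell$, because the derivative of $(x^2+\eta^2)^{-1/2}$ is at most $\eta^{-1}(x^2+\eta^2)^{-1/2}$ in absolute value.

Let $Z=S_\cD/\Lambda$, and let $\phi=Z^{n-1}\bar Z^n/\Lambda$ for an integer $n\ge1$. The preceding bounds give
\[
|\nabla\phi|\le C_n\ell\Lambda^{-1}|Z|^{2n-2}(1+|Z|).
\]
Apply \eqref{e:ibp} with $K=\cD G$, and use $\hs G^2\le N\Lambda/\eta$:
\[
\E|Z|^{2n}=\E[\phi S_\cD]\le\frac C{N^2}\,\E\big[\hs G|\nabla\phi|\big]\le\frac{C_n}{(N\eta)^2}\,\E\big[|Z|^{2n-2}(1+|Z|)\big].
\]
By H\"older's inequality, $\|Z\|_{L^{2n}}^2\le C_n(N\eta)^{-2}(1+\|Z\|_{L^{2n}})$. As $N\eta\ge1$, this implies $\|Z\|_{L^{2n}}\le C_n/(N\eta)$. Markov's inequality completes the proof.
\end{proof}

\subsection{The law on the imaginary axis}

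\begin{prop}\label{p:local}
Fix $\eps>0$. Uniformly in $N^{-1+\eps}\le\eta\le N^{-1/2}$ and in deterministic $N\times N$ matrices $D$ with $\|D\|\le1$,
\begin{equation}\label{e:local}
|g-\gamma|+|b-\beta|+\big|\av{DR}-\av{DY(Y^2+\beta^2)^{-1}}\big|\prec N^{-1/4}+\frac1{N\eta}.
\end{equation}
The same estimate holds uniformly if $g,b,R$ are computed from $A+Y'$, where $Y'$ is deterministic, nonnegative and diagonal with $\|Y'-Y\|\le2C_0N^{-1/4}$.
\end{prop}

\begin{proof}
Fix $0<\eps'<\min(\eps,1/4)$ and let $\theta=N^{\eps'}(N^{-1/4}+(N\eta)^{-1})$. Then $\theta=o(1)$ for $\eta\in[N^{-1+\eps},\eta_0]$. For $z\in\C$ with $|z|\in I$, put
\[
\Pi(z)=\begin{bmatrix}-iz&Y\\Y&-i\bar z\end{bmatrix}^{-1}=(Y^2+|z|^2)^{-1}\begin{bmatrix}i\bar z&Y\\Y&iz\end{bmatrix}.
\]
Let $\cD$ be $\left[\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right]$ or $\left[\begin{smallmatrix}0&D\\0&0\end{smallmatrix}\right]$, and apply Lemma \ref{l:moment} to $\Pi(z)\cD$. The ratio $S_{\Pi(z)\cD}/\Lambda$ is Lipschitz in $(\eta,z)$ with constant $N^C$. By a union bound over a grid, the estimate holds for all $(\eta,z)$ simultaneously, and we may take $z=b$. Since $\cY-i\Omega=\Pi(b)^{-1}$, we have $S_{\Pi(b)\cD}=g\av{\cD(\Pi(b)-G)}$.

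Thus the following holds with overwhelming probability. For all $\eta\in[N^{-1+\eps},\eta_0]$ at which $|a|,|b|\in I$, the three quantities
\begin{equation}\label{e:three}
g-\frac b{|b|}\,g_Y(|b|),\qquad\av{DR}-\av{DY(Y^2+|b|^2)^{-1}},\qquad g-\frac a{|a|}\,g_X(|a|)
\end{equation}
are at most $\theta\Lambda/(g\log N)$ in absolute value. The first two come from the two choices of $\cD$. The third is the first one for the matrix $U^*MV=X+U^*YV$, in which $X,Y$ and $a,b$ exchange roles. We work on this event from now on.

Call $\eta$ \emph{regular} if $|a|,|b|\in I$ and $g\le L$ at $\eta$. These constraints hold strictly at $\eta_0$. Indeed $g\le1/\eta_0$ there, and
\[
|b-\eta_0|=\frac{|\av{M^*AQ}|}{\eta_0\av Q}\le\frac{\|M\|\,\|A\|}{\eta_0}<\frac{\eta_0}2,
\]
with the same bound for $a$.

Suppose that every point of $[\eta,\eta_0]$ is regular, where $\eta\ge N^{-1+\eps}$. Then $g\ge1/(2L)$ by \eqref{e:ab}. Moreover, $(\lambda^2+\eta^2)^{-1/2}\le\sqrt2\int_\eta^\infty(\lambda^2+t^2)^{-1}dt$ and $g(t)\le1/t$, so
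\[
\Lambda(\eta)\le C\int_\eta^\infty\frac{g(t)}t\,dt\le C\log N.
\]
Hence the quantities \eqref{e:three} are $O(\theta)$ at $\eta$. Because $g$ is real and bounded below, taking moduli gives
\[
g=g_Y(|b|)+O(\theta)=g_X(|a|)+O(\theta),
\]
and it follows that $b=|b|+O(\theta)$ and $a=|a|+O(\theta)$. By \eqref{e:ab}, the pair $(|a|,|b|)$ is an $O(\theta)$-solution at $\eta$. Lemma \ref{l:det} now shows that $(|a|,|b|)=(a_*(\eta),b_*(\eta))+o(1)$. Also $g\le1/|b|+o(1)\le L/2+o(1)$. So the constraints hold strictly at $\eta$. By continuity, every $\eta\in[N^{-1+\eps},\eta_0]$ is regular.

When $\eta\le N^{-1/2}$, the pair $(|a|,|b|)$ is also an $O(\theta)$-solution at $0$. Then $|b|=\beta+O(\theta)$ by Lemma \ref{l:det}, and \eqref{e:local} follows from \eqref{e:three} and \eqref{e:gamma}.

Replacing $Y$ by $Y'$ changes the deterministic terms in \eqref{e:three} by $O(N^{-1/4})$, which is $O(\theta)$. The proof is otherwise unchanged.
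\end{proof}

We will use the weights $w_j=\eta^2/(\lambda_j^2+\eta^2)$. They satisfy $\sum_jw_j=N\eta g$, and
\begin{equation}\label{e:w}
\lambda_1^2/\lambda_j^2\le2w_j\quad\text{for all }j,\qquad\text{provided that }\lambda_1\le\eta.
\end{equation}

\begin{cor}\label{c:small}
We have $\lambda_1\prec N^{-1}$ and $\sum_j\lambda_1^2/\lambda_j^2\prec1$.
\end{cor}

\begin{proof}
Let $\eta=N^{-1+\eps}$ with $\eps>0$ small. With overwhelming probability, $g(\eta)$ and $g(\eta/3)$ are both $1+o(1)$. If $\lambda_1>\eta$, comparing the sums term by term gives $g(\eta/3)\le\frac23g(\eta)$, a contradiction. So $\lambda_1\le\eta$, and \eqref{e:w} gives $\sum_j\lambda_1^2/\lambda_j^2\le CN^\eps$.
\end{proof}

\section{Eigenvector estimates}\label{s:ev}

\subsection{Mass on the small entries of $Y$}
Define the diagonal matrix
\[
k=\delta^2(Y^2+\delta^2)^{-1}.
\]
Then $0\le k\le1$ and $\|Yk\|\le\delta$. By (A3), $\av k=\delta g_Y(\delta)\le C\delta$.

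\begin{prop}\label{p:mass}
We have $\E[v_1^*kv_1]\prec\delta$.
\end{prop}

\begin{proof}
Let $\eta=N^{-1+\eps}$ with $\eps>0$ small. For $\cD=\diag(0,k)$, the identity $\E S_\cD=0$ reads
\[
\E\big[g\bar b\,\eta\av{kQ}\big]=\E\big[g\av k-g\av{YkR}\big].
\]
By Proposition \ref{p:local}, with overwhelming probability $g\le C$, $\Re(g\bar b)\ge c$ and $|\av{YkR}|\le C\delta$. Since $\av{kQ}\ge0$, taking real parts gives $\E[\eta\av{kQ}]\le C\delta$. On the event $\lambda_1\le\eta$, which has overwhelming probability,
\[
v_1^*kv_1\le2\sum_jw_j\,v_j^*kv_j=2N\eta\cdot\eta\av{kQ}.
\]
Hence $\E[v_1^*kv_1]\le CN^\eps\delta$.
\end{proof}

\subsection{Overlaps of left and right singular vectors}
For an $N\times N$ matrix $B$, let
\[
\Sigma(B)=\sum_{j,l}w_jw_l\,|u_j^*Bv_l|^2=\eta^4\hs{P^{1/2}BQ^{1/2}}^2.
\]
For bounded $B$, the trivial bound on $\Sigma(B)$ has order $N\eta$. Convexity improves it by a power of $N$.

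\begin{prop}\label{p:overlap}
Fix $\eps>0$. Uniformly in $N^{-1+\eps}\le\eta\le N^{-1/2}$ and in deterministic diagonal matrices $0\le q\le1$,
\[
\E\,\Sigma(Yq)\prec N\eta\cdot N^{-1/4}.
\]
\end{prop}

\begin{proof}
For $z\in\C$ let $Y_z=Ye^{zq}$ and $M_z=A+Y_z$, and define $P_z,Q_z,R_z$ from $M_z$. Put
\[
\Phi_\eta(z)=\E\log\det(M_z^*M_z+\eta^2).
\]
This depends only on $s=\Re z$, because the law of $A$ is invariant under right multiplication by the unitaries $e^{itq}$, $t\in\R$. The $z$-derivative of the log-determinant is $\Tr(Y_zqR_z)$, and $\partial_{\bar z}R_z=\eta^2Q_z(Y_zq)^*P_z$. For real $s$ we therefore have
\begin{equation}\label{e:deriv}
\Phi_\eta'(s)=2N\,\E\av{Y_sqR_s},\qquad\Phi_\eta''(s)=4\eta^2\,\E\hs{P_s^{1/2}Y_sqQ_s^{1/2}}^2\ge0.
\end{equation}

Let $|s|\le\eta$. Then $\|Y_s-Y\|\le C\eta$, so $M_s^*M_s+\eta^2\le C(M^*M+\eta^2)$. This gives $Q\le CQ_s$, and likewise $P\le CP_s$. Using also $\Sigma(B)\le N\|B\|^2$, we obtain
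\begin{equation}\label{e:harnack}
\E\,\Sigma(Yq)\le2\,\E\,\Sigma(Y_sq)+CN\eta^2\le C\eta^2\Phi_\eta''(s)+CN\eta^2.
\end{equation}
Put $h=N^{-1/4}$ and consider the second difference
\[
\Delta_\eta=\Phi_\eta(h)+\Phi_\eta(-h)-2\Phi_\eta(0)=\int_{-h}^h(h-|s|)\Phi_\eta''(s)\,ds\ge h\eta\min_{|s|\le\eta}\Phi_\eta''(s).
\]
By \eqref{e:harnack}, $\E\,\Sigma(Yq)\le C\eta\Delta_\eta/h+CN\eta^2$. It thus suffices to prove that $\Delta_\eta\prec Nh^2$.

We compare with the larger scale $\tau=h^2=N^{-1/2}$. The function $\Phi_\eta$ increases with $\eta$, and $\partial_\eta\Phi_\eta(0)=2N\,\E g(\eta)$. By Proposition \ref{p:local},
\[
\Delta_\eta\le\Delta_\tau+4N\int_\eta^\tau\E g(t)\,dt\le\Delta_\tau+CNh^2.
\]
For $|s|\le h$, apply Proposition \ref{p:local} at scale $\tau$ with $Y'=Y_s$. Together with \eqref{e:deriv}, it gives
\[
\Phi_\tau'(s)=2N\av{qY^2(Y^2+\beta^2)^{-1}}+O_\prec(Nh).
\]
The main term does not depend on $s$. Hence $\Delta_\tau=\int_0^h\big(\Phi_\tau'(s)-\Phi_\tau'(-s)\big)\,ds\prec Nh^2$, as required.
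\end{proof}

\section{Conclusion}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
We apply Proposition \ref{p:stein} with
\[
D=Y(Y^2+\delta^2)^{-1}=\delta^{-2}Yk,\qquad\text{so that}\qquad YD=1-k,\quad\|D\|\le\delta^{-1}.
\]
Fix $\eta=\delta^{-2}/N=N^{-15/16}$, and note that $N^{-1/4}=\delta^8$. Proposition \ref{p:overlap}, with $q=k$ and with $q=1$, gives
\begin{equation}\label{e:sigma}
\E\,\Sigma(D)\prec\delta^2,\qquad\E\,\Sigma(Y)\prec\delta^6.
\end{equation}

We begin with the left side of \eqref{e:stein}. With overwhelming probability $\lambda_1\le\eta$, and then \eqref{e:w} yields
\[
|\lambda_1u_1^*DM^{-1}Yv_1|^2\le C_0^2\sum_l\frac{\lambda_1^2}{\lambda_l^2}\,|u_1^*Dv_l|^2\le4C_0^2\,\Sigma(D).
\]
Since $v_1^*YDv_1=1-v_1^*kv_1$, Proposition \ref{p:mass} and \eqref{e:sigma} show that
\begin{equation}\label{e:left}
\E\big|v_1^*YDv_1-\lambda_1u_1^*DM^{-1}Yv_1-1\big|\prec\delta.
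\end{equation}

We turn to the right side. Proposition \ref{p:local}, \eqref{e:ab} and \eqref{e:gamma} give
\begin{align*}
\av{DR}&=\av{(1-k)(Y^2+\beta^2)^{-1}}+O_\prec(\delta)=\gamma/\beta+O_\prec(\delta),\\
1-\av{YR}&=gb=\gamma\beta+O_\prec(\delta).
\end{align*}
To replace $R$ by $M^{-1}$, observe that $M^{-1}-R=\sum_jw_j\lambda_j^{-1}v_ju_j^*$. By the Cauchy--Schwarz inequality, for any matrix $B$,
\[
\xi\,\big|\av{B(M^{-1}-R)}\big|^2=\Big|\sum_j\frac{\lambda_1}{\lambda_j}\,w_j\,u_j^*Bv_j\Big|^2\le\Sigma(B)\sum_j\frac{\lambda_1^2}{\lambda_j^2}.
\]
For $B=D$ and $B=Y$, the expectation of this quantity is $O_\prec(\delta^2)$, by \eqref{e:sigma} and Corollary \ref{c:small}. As $\av{AM^{-1}}=1-\av{YM^{-1}}$, we conclude that
\[
\E\Big[\min(1,\xi)\Big(\big|\av{DM^{-1}}-\gamma/\beta\big|^2+\big|\av{AM^{-1}}-\gamma\beta\big|^2\Big)\Big]\prec\delta^2.
\]
The product of the two limiting values is $\gamma^2$, so another use of Cauchy--Schwarz gives
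\begin{equation}\label{e:right}
\E\Big[\min(1,\xi)\,\big|\av{DM^{-1}}\av{AM^{-1}}-\gamma^2\big|\Big]\prec\delta.
\end{equation}

Finally, let $\psi\colon[0,\infty)\to[0,1]$ be continuous, and set
\[
\psi_0=\int_0^\infty\psi(t)\,\gamma^2e^{-\gamma^2t}\,dt,\qquad f(x)=-e^{\gamma^2x}\int_x^\infty(\psi(t)-\psi_0)\,e^{-\gamma^2t}\,dt.
\]
Then $f'-\gamma^2f=\psi-\psi_0$, and we have $f(0)=0$, $|f|\le\gamma^{-2}$ and $|f'|\le2$. In particular $|f(x)|\le C\min(1,x)$. Inserting \eqref{e:left} and \eqref{e:right} into \eqref{e:stein}, we obtain, uniformly in $\psi$,
\[
|\E\psi(\xi)-\psi_0|=\big|\E[f'(\xi)-\gamma^2f(\xi)]\big|\prec\delta=N^{-1/32}.
\]
The supremum of the left side over $\psi$ is the total variation distance, so \eqref{e:tv} follows. Equation \eqref{e:main} is a consequence of \eqref{e:gamma} and the bound $\sup_{r\ge0}|e^{-\gamma^2r^2}-e^{-r^2}|\le C|\gamma-1|$.
\end{proof}

\end{document}
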